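\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Lc}{\mathcal L}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\len}{len}

\title{On Growth Series of Finitely Presented Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct finitely presented groups whose growth series is prescribed exactly. The main consequences are:
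\begin{itemize}[leftmargin=6mm]
\item There is a single rational series $R$ such that a finitely generated group has decidable Word Problem if and only if it embeds in a finitely presented group with growth series $R$.
\item Every finitely presented group with decidable Word Problem is a free factor of a finitely presented group with rational growth series.
\item Modulo rational series, the growth series of torsion-free finitely presented groups with decidable Word Problem are exactly the computable series with even coefficients and positive radius of convergence.
\end{itemize}
\end{abstract}

Let $G$ be a group with a finite generating set $S$, and let $|g|$ denote word length over $S^\pm$. The \emph{growth function} and \emph{growth series} of $(G,S)$ are
\[ \beta_{G,S}(n)=\#\{g\in G : |g|\le n\},\qquad \Gamma_{G,S}(x)=\sum_{n\ge0}\beta_{G,S}(n)\,x^n. \]
The series is rational for hyperbolic groups \cite{Cannon}, virtually abelian groups \cite{Benson} and the Heisenberg group \cite{DS}, and for many other groups with suitable generators, see \cite{GH}. We address two general questions: what does rationality say about a group, and which series occur at all? We call a series \emph{computable} if its sequence of coefficients is.

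\subsection{The Word Problem}
The classical constraint is the following.

\begin{thm*}[{Thurston, see \cite[Proposition 3.1]{Bodart}}]
A recursively presented group with computable growth series has decidable Word Problem.
\end{thm*}

Answering a question of Duchin and Shapiro, Bodart \cite{Bodart} showed that some hypothesis on the presentation is needed: certain central extensions $G_I$ of $C_2\wr\Z$, due to Genevois, have rational growth series and undecidable Word Problem. We prove that Thurston's theorem is the \emph{only} restriction that rational growth puts on finitely generated subgroups, even if the series is fixed once and for all.

\begin{main}\label{thm:A}
There exists a rational series $R\in\Z[[x]]$ such that:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item A finitely generated group has decidable Word Problem if and only if it embeds in a finitely presented group $G$ satisfying $\Gamma_{G,S}=R$ for some $S$.
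\item Every countable group embeds in a finitely generated group $G$ satisfying $\Gamma_{G,S}=R$ for some $S$.
\end{enumerate}
\end{main}

Part (a) has the same shape as the Boone--Higman conjecture, with simplicity replaced by a count of the elements in balls. (A proof of that conjecture was recently announced in \cite{OpenAI}. We do not use it.)

\subsection{Free factors}
Theorem \ref{thm:A} comes from a more precise statement: whatever the growth of a group is, its irregularities can be cancelled by a free factor.

\begin{main}\label{thm:B}
For each $d\ge1$, there is a rational series $R_d$ with the following property. For every $d$-generated group $A$, there exist a torsion-free group $H$ and a finite generating set $S$ of $G=A*A*H$ such that $\Gamma_{G,S}=R_d$. If $A$ has decidable Word Problem, then $H$ can be chosen finitely presented.
\end{main}

\subsection{Realising series}
Parry found algebraic irrational growth series among infinitely presented wreath products \cite{Parry}, and Stoll found transcendental ones among nilpotent groups \cite{Stoll}. In a torsion-free group, inversion pairs up the non-trivial elements of each ball, so $\Gamma_{G,S}-\frac1{1-x}$ has even coefficients. The next result therefore determines all growth series of torsion-free groups, up to adding a rational series.

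\begin{main}\label{thm:C}
For $g\in\Z[[x]]$, the following are equivalent:
\begin{enumerate}[label={\normalfont(\roman*)}]
\item $g$ is computable and has positive radius of convergence.
\item $\Gamma_{G,S}-2g$ is rational for some pair $(G,S)$, where $G$ is torsion-free, finitely presented, and has decidable Word Problem.
\end{enumerate}
Similarly, $g$ has positive radius of convergence if and only if $\Gamma_{G,S}-2g$ is rational for some pair $(G,S)$ with $G$ torsion-free.
\end{main}

\subsection{Strategy}
One would like a group containing a machine which computes the growth of the group, and then adds relations to correct it. The difficulty is that the new relations change the quantity being computed.

We get around this by storing the output of the machine in signs. In \S\ref{sec:twist}, we build a group $K$ with relations $ba_nb^{-1}=a_n^{\pm1}$, whose growth can be computed without knowing the signs. In \S\ref{sec:read}, we enlarge $K$ to a group whose growth series depends on the signs through an explicit formula, strongly enough to outweigh the growth of $K$. In \S\ref{sec:prescribe}, Kleene's recursion theorem provides a machine which outputs the right signs.

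The idea of modifying a group without modifying its growth is taken from Genevois and Bodart \cite{Bodart}. We use Klein bottle relations instead of a central involution, as in the twisted right-angled Artin groups studied by Foniqi \cite{Foniqi}. Machines are encoded in HNN extensions following Aanderaa and Cohen \cite{AC}. For other groups whose Word Problem is much easier than the computations they encode, see \cite{KMS}.

\section{Generalities}

We mostly work with the spherical series $f_{G,S}=(1-x)\Gamma_{G,S}=\sum_{g\in G}x^{|g|}$, written $f_G$ when $S$ is clear. Unless stated otherwise, direct and free products are generated by the union of the generating sets of the factors. Recall that
\[ f_{G_1\times G_2}=f_{G_1}f_{G_2},\qquad \frac1{f_{G_1*G_2}}=\frac1{f_{G_1}}+\frac1{f_{G_2}}-1. \]

\begin{lemma}\label{lem:bound}
If $|S^\pm|\le D$, then the $n$-th coefficient of $1/f_{G,S}$ is an integer of absolute value at most $(2D)^n$. If $G$ is torsion-free, it is even for $n\ge1$.
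\end{lemma}
\begin{proof}
We have $1/f=\sum_j(1-f)^j$, which is dominated coefficientwise by $\sum_j\bigl(\frac{Dx}{1-Dx}\bigr)^j=\frac{1-Dx}{1-2Dx}$. If $G$ is torsion-free, then $1-f\in2\Z[[x]]$.
\end{proof}

A folklore trick hides some of the generators from a large ball.

\begin{lemma}\label{lem:hide}
Let $G$ be generated by a finite set $X_0$ and non-trivial elements $g_1,\dots,g_d$, and let $\ell\ge1$. Endow $G*\la c\ra$ with the generating set
\[ X_0\cup\{c\}\cup\{c^{i\ell}g_ic^{i\ell} : 1\le i\le d\}. \]
Its growth function agrees with that of $\la X_0\ra*F_{d+1}$ for all $n<\ell/2$.
\end{lemma}
\begin{proof}
Write $y_i=c^{i\ell}g_ic^{i\ell}$, and consider a non-empty reduced word of length less than $\ell$ in $c,y_1,\dots,y_d$. A subword $y_i^{e}c^jy_{i'}^{e'}$ puts the power $c^{(ei+e'i')\ell+j}$ between $g_i^e$ and $g_{i'}^{e'}$. This power is non-trivial, since $|j|<\ell$ and the word is reduced. Hence the word has a normal form in $G*\la c\ra$ which starts and ends with non-trivial powers of $c$. Alternating products of such words with non-trivial elements of $\la X_0\ra$ are therefore non-trivial. So the epimorphism $\la X_0\ra*F_{d+1}\to G*\la c\ra$ kills no non-trivial element of length less than $\ell$, and it is a bijection between the balls of radius $n<\ell/2$.
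\end{proof}

We use Britton's lemma freely, see \cite[\S IV.2]{LS}. In particular, reduced forms in a multiple HNN extension can be computed as soon as the Word Problem of the base, membership in the associated subgroups, and the isomorphisms between them are all computable.

\section{Twisted groups}\label{sec:twist}

\subsection{Collatz maps}
Let $p_1,\dots,p_k$ be the first $k$ primes, where $k\ge5$ is an absolute constant fixed in Lemma \ref{lem:machine}. Let $\Cc$ be the set of positive integers with no other prime factor. For $\bi\in\N^4$, we write $p^\bi=p_1^{i_1}p_2^{i_2}p_3^{i_3}p_4^{i_4}$.
\begin{itemize}[leftmargin=8mm]
\item A \emph{Collatz map} $\theta\colon\Z\to\Z$ is given by a modulus $m\ge1$ and multipliers $\lambda_0,\dots,\lambda_{m-1}$, through $\theta(n)=\lambda_jn$ for $n\equiv j\pmod m$. We require that $\lambda_j$ is a quotient of two elements of $\Cc$, and that $\lambda_jj,\lambda_jm\in\Z$. Thus
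\begin{equation}\label{eq:invariant}
n\in\Cc\iff\theta(n)\in\Cc.
\end{equation}
\item It is \emph{convergent} if some finite set meets the forward orbit of each $n\in\Cc$.
\item A \emph{colouring} for $\theta$ is a map $\chi\colon\Cc\to\{\pm1\}$ with $\chi(\theta(n))=\chi(n)$ for all $n$.
\end{itemize}
Let $(\varphi_e)_{e\in\N}$ be a standard enumeration of the partial computable functions $\N^4\to\{\pm1\}$. The following variation on results of Conway \cite{Conway} and Kurtz--Simon \cite{KS} is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:machine}
For a suitable $k$, one can compute from any $e\in\N$ a Collatz map $\theta_e$ with the following property. If $\varphi_e$ is total, then $\theta_e$ is convergent and has a colouring $\chi$ such that $\chi(p^\bi)=\varphi_e(\bi)$ for all $\bi\in\N^4$.
\end{lemma}

\subsection{The groups}
In the free group $F(a,t)$, let $a_n=t^nat^{-n}$. For $J\subseteq\Z$, let $E_J$ be the subgroup with free basis $\{a_n : n\in J\}$. Note that
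\[ \la a_j,t^m\ra=E_{j+m\Z}\rtimes\la t^m\ra \]
is free on $a_j,t^m$. To a Collatz map $\theta$, we associate the multiple HNN extension $M$ of $F(a,t)$ with stable letters $r_0,\dots,r_{m-1},s_1,\dots,s_4$ and relations
\[ r_ja_jr_j^{-1}=a_{\lambda_jj},\quad r_jt^mr_j^{-1}=t^{\lambda_jm},\qquad s_ias_i^{-1}=a,\quad s_its_i^{-1}=t^{p_i}. \]
Thus $r_ja_nr_j^{-1}=a_{\theta(n)}$ for $n\equiv j\pmod m$, and $s_ia_ns_i^{-1}=a_{p_in}$ for all $n$. Let
\[ B=\la E_\Cc,r_0,\dots,r_{m-1}\ra\le M,\qquad M_0=\la a,t,s_1,\dots,s_4\ra\le M. \]

\begin{lemma}\label{lem:B}
Let $\theta$ be any Collatz map.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item The relations $r_ja_nr_j^{-1}=a_{\theta(n)}$, for $n\in\Cc$ and $n\equiv j\pmod m$, present $B$ as a multiple HNN extension of $E_\Cc$. Moreover $B\cap M_0=E_\Cc$.
\item The Word Problem of $M$ and membership in $B$ are decidable, uniformly in $\theta$.
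\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:invariant}, conjugation by $r_j$ maps $E_\Cc\cap\la a_j,t^m\ra=E_{\Cc\cap(j+m\Z)}$ onto $E_\Cc\cap\la a_{\lambda_jj},t^{\lambda_jm}\ra$. Hence reduced words of the abstract HNN extension of $E_\Cc$ remain reduced in $M$. Both claims follow from Britton's lemma.

(b) The associated subgroups of $M$ are explicit finitely generated subgroups of a free group. So any $g\in M$ can be put in reduced form $g_0e_1g_1\cdots e_ng_n$, with $g_i\in F(a,t)$ and $e_i$ stable letters or their inverses. This solves the Word Problem. We decide whether $g\in B$ by induction on $n$.

If $n=0$, we test whether $g_0\in E_\Cc$, by writing $g_0=vt^l$ with $v$ a reduced word in the $a_i$. If some $e_i$ is one of the $s_j^\pm$, then $g\notin B$. Otherwise, let $D$ be the associated subgroup such that $e_1^{-1}De_1\le F(a,t)$. It has the form $E_J\rtimes\la t^{m'}\ra$ for an explicit arithmetic progression $J$. If $g\in B$, then comparing with a reduced form over $E_\Cc$ shows that $g_0\in E_\Cc D$. This condition is decidable: it says that $m'\mid l$ and that $v$ is a word with indices in $\Cc$ followed by a word with indices in $J$. When it holds, we get a factorisation $g_0=hd$ with $h\in E_\Cc$ and $d\in D$. Then $g\in B$ if and only if $(e_1^{-1}de_1g_1)e_2\cdots e_ng_n\in B$, and this word has fewer stable letters.
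\end{proof}

Let $\chi$ be a colouring for $\theta$. By Lemma \ref{lem:B}(a), the assignment $a_n\mapsto a_n^{\chi(n)}$, $r_j\mapsto r_j$ defines an automorphism of $B$. Also, killing $a,t,s_1,\dots,s_4$ retracts $M$ onto the free group on the $r_j$. We may therefore form the HNN extension $K'$ of $M$ with two stable letters $b,u$ and relations
\[ ba_nb^{-1}=a_n^{\chi(n)}\ \ (n\in\Cc),\qquad br_jb^{-1}=r_j,\qquad ur_ju^{-1}=r_{j+1\bmod m}. \]
Finally, we fix an integer $\ell\ge1$ and define
\[ K(\theta,\chi)=K'*\la c\ra,\qquad X=\{a,\,b,\,t,\,s_1,\dots,s_4,\,c,\,c^\ell r_0c^\ell,\,c^{2\ell}uc^{2\ell}\}. \]
Thanks to $u$, the ten elements of $X$ generate $K(\theta,\chi)$ however large $m$ is. For $\bi\in\N^4$, we write $s^\bi=s_1^{i_1}s_2^{i_2}s_3^{i_3}s_4^{i_4}$.

\begin{prop}\label{prop:K}
Let $K=K(\theta,\chi)$.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item $K$ is torsion-free. If $\theta$ is convergent, then $K$ is finitely presented.
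\item $s^\bi a_1(s^\bj)^{-1}$ commutes with $b$ if and only if $\bi=\bj$ and $\chi(p^\bi)=1$.
\item $\beta_{K,X}(n)$ does not depend on $\chi$, and is computable from $(\theta,\ell,n)$.
\item For $n<\ell/2$, the number $\beta_{K,X}(n)$ does not depend on $\theta$ either.
\end{enumerate}
\end{prop}

It is essential that (c) holds whether or not $\theta$ is convergent.

\begin{proof}
(a) HNN extensions and free products preserve torsion-freeness. Given the other relations, the relations $ba_nb^{-1}=a_n^{\chi(n)}$ for $n$ and for $\theta(n)$ are conjugate by some $r_j$. If $\theta$ is convergent, then finitely many of them suffice.

\medskip
(b) By Britton's lemma, an element of $M$ commuting with $b$ lies in $B$. The exponent sum of each $s_i$ is a morphism $M\to\Z$ vanishing on $B$, which forces $\bi=\bj$. In that case the element equals $a_{p^\bi}$, and the claim is clear.

\medskip
(c) Consider first the constant colouring $\chi=1$. Then $b$ centralises $B$, in which membership is decidable by Lemma \ref{lem:B}(b). Membership in $\la r_0,\dots,r_{m-1}\ra$ and the action of $u$ are computed using the retraction. Hence $K(\theta,1)$ has decidable Word Problem, uniformly in $\theta$, and its growth function is computable.

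It remains to find a length-preserving bijection $K(\theta,1)\to K(\theta,\chi)$. Let $P$ be the group presented by the generators $t,r_j,s_i,u,c$ and those relations above which involve neither $a$ nor $b$. Two words over the alphabet $P\sqcup\{a^\pm,b^\pm\}$ are equal in $K(\theta,\chi)$ if and only if they differ by the following moves, where $e=\pm1$:
\begin{enumerate}[label=(\arabic*)]
\item merging two letters from $P$, deleting $1_P$, $a^ea^{-e}$ or $b^eb^{-e}$, or the reverse;
\item $a^eh\leftrightarrow ha^e$, where $h=s_i$ or $h=t^{-\lambda_jj}r_jt^j$;
\item $br_j\leftrightarrow r_jb$;
\item $b\,t^na^et^{-n}\leftrightarrow t^na^{e\chi(n)}t^{-n}\,b$, where $n\in\Cc$.
\end{enumerate}
For $g\in P$, let $\epsilon(g)=-1$ if $b$ conjugates $gag^{-1}$ to its inverse in $K(\theta,\chi)$, and $\epsilon(g)=1$ otherwise. For $h$ as in (2) and $n\in\Cc$, we have
\begin{equation}\label{eq:signs}
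\epsilon(gh)=\epsilon(g),\qquad\epsilon(r_jg)=\epsilon(g),\qquad\epsilon(t^n)=\chi(n).
\end{equation}
The \emph{position} of a letter in a word is the product of the letters from $P$ preceding it. We define an involution $\Phi$ on words: the exponent of each letter $a^e$, at position $g$, is multiplied by $\prod\epsilon(g'^{-1}g)$. The product has one factor for each earlier letter $b^\pm$, and $g'$ is the position of that letter.

A move does not change the positions of the letters outside the subword it modifies. Nor does it change the signs that $\Phi$ applies to them, since $\epsilon^2=1$ and $\epsilon(r_jg)=\epsilon(g)$. Inside the subword, the two letters of $a^ea^{-e}$ receive the same sign. By \eqref{eq:signs}, the letter $a^\pm$ receives the same sign on both sides of (2), and signs differing by $\chi(n)$ on the two sides of (4). Hence $\Phi$ preserves the moves (1)--(3), and exchanges the moves (4) for the colourings $1$ and $\chi$. It induces mutually inverse maps between $K(\theta,1)$ and $K(\theta,\chi)$. These preserve length, as $X\subset P\cup\{a,b\}$.

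\medskip
(d) We may assume $\chi=1$. The group $M_0$ is the HNN extension of $F(a,t)$ with stable letters $s_1,\dots,s_4$, and $B\cap M_0=E_\Cc$. By Britton's lemma, $\la M_0,b\ra$ is the HNN extension of $M_0$ in which $b$ centralises $E_\Cc$. This does not depend on $\theta$. Now apply Lemma \ref{lem:hide} to $K'$, with $X_0=\{a,b,t,s_1,\dots,s_4\}$, $g_1=r_0$ and $g_2=u$.
\end{proof}

\section{Reading the signs}\label{sec:read}

\subsection{Generating sets from automata}
We consider the following data.
\begin{itemize}[leftmargin=8mm]
\item A group $\Lambda$ with a finite symmetric generating set $T$, and a morphism $\Lambda\to\Z$, the \emph{height}, which sends $T$ into $\{\pm1\}$.
\item A finite directed graph $\Ac$ with vertex set $V$, whose edges are labelled by elements of $T$ of height $1$, such that
\begin{itemize}
\item[$(*)$] edges with a common origin have the same label, and so do edges with a common terminus.
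\end{itemize}
\end{itemize}
The \emph{value} of a directed path is the product $g\in\Lambda$ of its labels. Considering heights, the length of the path equals $|g|$. Let $U$ be the $V\times V$ matrix with $U_{vv'}=\sum x^{|g|}$, summed over the \emph{distinct} values $g$ of directed paths from $v$ to $v'$. We define
\[ H=\Lambda*F(V),\qquad S=T\cup V\cup\bigl\{v^{-1}sv' : v\xrightarrow{\,s\,}v'\text{ is an edge of }\Ac\bigr\}. \]
Below, $\one$ is a column vector of ones. All the matrices we invert are congruent to the identity modulo $x$.

\begin{prop}\label{prop:automaton}
Let $W=I-U^{-1}$ and $y=(I-W)\one$. Then
\[ \frac1{f_{H,S}}=\frac1{f_{\Lambda,T}}-|V|+\frac{1-x}{1+x}\;y^\top(I-WW^\top)^{-1}y. \]
\end{prop}
\begin{proof}
Let $V_0=\{1\}\cup V\subset H$. Let $Y$ be the connected subgraph of the Cayley graph of $H$ with vertex set $\Lambda V_0$ and three kinds of edges, for $g\in\Lambda$: the edges $\{g,gs\}$ for $s\in T$, the edges $\{gv,gsv'\}$ for $v\xrightarrow{\,s\,}v'$ in $\Ac$, and the \emph{rungs} $\{g,gv\}$ for $v\in V$. Define a $V_0\times V_0$ matrix by
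\[ Z_{vv'}=\sum_{g\in\Lambda}x^{d_Y(v,\,gv')}. \]
The quantity $\one^\top Z^{-1}\one$ is an equivariant version of Leinster's magnitude \cite{Leinster}. We first relate it to $f_H$, and then compute it.

\medskip
\emph{Step 1.} The translates of $Y$ are indexed by $H/\Lambda$ and cover the Cayley graph. A vertex $h$ lies in the translates $hv^{-1}Y$, for $v\in V_0$. The resulting incidence graph on $H\sqcup H/\Lambda$ is a tree: it is the Bass--Serre tree for the splitting of $H$ with two vertex groups $1$ and $\Lambda$, joined by $|V_0|$ edges.

So each $h\ne1$ determines a unique sequence $1=h_0,Y_1,h_1,\dots,Y_n,h_n=h$, where $h_{j-1}\ne h_j$ are vertices of the translate $Y_j$, and $Y_j\ne Y_{j+1}$. Moreover $|h|=\sum_jd_{Y_j}(h_{j-1},h_j)$. Write $Y_j=h_{j-1}v_j^{-1}Y$ and $h_j=h_{j-1}v_j^{-1}g_jv_j'$, with $v_j,v_j'\in V_0$ and $g_j\in\Lambda$. The two conditions become $v_j\ne g_jv_j'$ and $v_j'\ne v_{j+1}$, and the $j$-th step has length $d_Y(v_j,g_jv_j')$. With $D=Z-I$ and $J=\one\one^\top$, this gives
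\[ f_H=1+\sum_{n\ge0}\one^\top D\bigl((J-I)D\bigr)^n\one=1+\one^\top D(Z-JD)^{-1}\one. \]
Let $\zeta=\one^\top DZ^{-1}\one$. Since $(Z-JD)Z^{-1}\one=(1-\zeta)\one$, we get $f_H=1+\frac\zeta{1-\zeta}$, that is,
\[ 1/f_H=1-\zeta=\one^\top Z^{-1}\one-|V|. \]

\emph{Step 2.} Collapsing the rungs maps $Y$ onto the Cayley graph of $\Lambda$, which is bipartite. Hence, for $v,v'\in V$ and $g\in\Lambda$, we have $d_Y(1,g)=|g|$ and $d_Y(1,gv)=d_Y(v,g)=|g|+1$. Moreover $d_Y(v,gv')=|g|+2$, unless there is a path of length $|g|$ from $v$ to $gv'$ using no rung.

Such a path follows a walk in $\Ac$, whose edges may be crossed in either direction, and which spells a geodesic word for $g$. By $(*)$, a change of direction would produce two consecutive inverse letters. So the walk is a directed path from $v$ to $v'$, or the reverse of a directed path from $v'$ to $v$. Considering heights, both happen only for the empty path. Writing $N=U+U^\top-I$, we obtain the block decomposition
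\[ Z=f_\Lambda\begin{pmatrix}1\\x\one\end{pmatrix}\begin{pmatrix}1\\x\one\end{pmatrix}^{\!\top}+\begin{pmatrix}0&0\\0&(1-x^2)N\end{pmatrix}. \]
Write $Z^{-1}\one=\binom{z_0}{z}$. The first row of the system says $f_\Lambda\cdot(z_0+x\one^\top z)=1$. The other rows then say $(1-x^2)Nz=(1-x)\one$. Therefore
\[ \one^\top Z^{-1}\one=\frac1{f_\Lambda}+(1-x)\one^\top z=\frac1{f_\Lambda}+\frac{1-x}{1+x}\,\one^\top N^{-1}\one. \]
Finally $(I-W)N(I-W^\top)=I-WW^\top$, so $\one^\top N^{-1}\one=y^\top(I-WW^\top)^{-1}y$.
\end{proof}

\subsection{The automaton}
Let $K=K(\theta,\chi)$, and endow $K^+=K\times\Z$ with the symmetric generating set $(X^\pm\cup\{1\})\times\{\pm1\}$, which has at most $42$ elements. The length of $(g,j)$ is the least $n\ge\max(|g|,|j|)$ with $n\equiv j\pmod2$. Hence Proposition \ref{prop:K}(c,d) also holds for the growth function of $K^+$.

Fix an integer $q\ge1$, and let $F$ be free of rank $2^q+8$. We take
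\[ \Lambda=K^+\times F=K\times\Z\times F, \]
and let $T$ consist of the generators of $K^+$, a basis of $F$ and its inverses. The height is the $\Z$-coordinate plus the exponent sum of the $F$-coordinate. For $g\in X^\pm\cup\{1\}$, let $[g]\in T$ be the generator $(g,+1)$ of $K^+$, and let $o=[1]$.

We first build a graph $\Lc$ around eight vertices $v_1,\dots,v_8$. For $j\ne4$, join $v_j$ to $v_{j+1}$ by an edge labelled $o$. Join $v_4$ to $v_5$ by a path labelled $o\,[t][a][t^{-1}]\,o$. Then attach directed cycles labelled $o\,[g]\,z\,o$ according to the table
\[ \begin{array}{c|cccccccc}
\text{vertex}&v_1&v_2&v_3&v_4&v_5&v_6&v_7&v_8\\\hline
g&s_1&s_2&s_3&s_4&s_4^{-1}&s_3^{-1}&s_2^{-1}&s_1^{-1}\\
\text{number of cycles}&1&1&2&2^q&1&1&1&1
\end{array} \]
where each cycle uses its own basis element $z$ of $F$. There is one exception: the cycle at $v_2$ has an extra edge, and is labelled $o\,[s_2]\,z\,o\,o$.

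The graph $\Ac$ consists of two copies of $\Lc$, joined to two new vertices $\alpha$ and $\omega$ by four paths of length $3$:
\[ \alpha\xrightarrow{\ o\,[b]\,o\ }v_1\ \cdots\ v_8\xrightarrow{\ o\,o\,o\ }\omega,\qquad
\alpha\xrightarrow{\ o\,o\,o\ }v_1'\ \cdots\ v_8'\xrightarrow{\ o\,[b]\,o\ }\omega. \]
We call these the two \emph{halves} of $\Ac$. Every edge meeting $\alpha$, $\omega$, some $v_j$ or some $v_j'$ is labelled $o$, so $(*)$ holds. We denote the resulting group $\Lambda*F(V)$ by $H(\theta,\chi)$. It is torsion-free, and finitely presented if $\theta$ is convergent.

For the rest of the paper, we set
\[ \gamma=1-2x^2,\qquad w=\frac{(1-x)(1-2x)^2}{1+x},\qquad\len(\bi)=8i_1+9i_2+8i_3+8i_4+17. \]

\begin{prop}\label{prop:formula}
There is a rational series $Q$, depending only on $q$, such that the group $H=H(\theta,\chi)$ satisfies
\[ \frac1{f_{H,S}}=\frac1{f_{K^+}f_F}+Q+\frac{2w}{\gamma-\sigma_\chi},\qquad\text{where}\quad\sigma_\chi=\sum_{\substack{\bi\in\N^4\\\chi(p^\bi)=1}}2^{\,i_3+qi_4}\,x^{\len(\bi)}. \]
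\end{prop}
\begin{proof}
In either half, each basis element of $F$ labels a single edge, and deleting these edges leaves a tree. So a directed path in a given half is determined by its endpoints and the $F$-coordinate of its value. It follows that two distinct directed paths with the same endpoints and value must go from $\alpha$ to $\omega$, and follow the same route in the two copies of $\Lc$.

Such twin paths have the same coordinates in $\Z\times F$. Their $K$-coordinates are $bg$ and $gb$, where $g=s^\bi a_1(s^\bj)^{-1}$ and $\bi,\bj$ count the cycles traversed. By Proposition \ref{prop:K}(b), the values agree if and only if $\bi=\bj$ and $\chi(p^\bi)=1$. For a given $\bi=\bj$, there are $2^{i_3+qi_4}$ routes, and the paths have length $\len(\bi)$.

Let $C$ be the adjacency matrix of $\Ac$, let $E$ be the matrix unit at $(\alpha,\omega)$, and write $\sigma=\sigma_\chi$. We have shown that $U=(I-xC)^{-1}-\sigma E$. No edge enters $\alpha$ or leaves $\omega$, so $CE=EC=E^2=0$. Hence $U^{-1}=I-xC+\sigma E$, that is,
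\[ W=xC-\sigma E. \]
Let $\alpha_1,\alpha_2$ be the successors of $\alpha$, and $\omega_1,\omega_2$ the predecessors of $\omega$. The rows $\alpha,\omega_1,\omega_2$ and columns $\alpha_1,\alpha_2,\omega$ of $W$ meet in the submatrix
\[ W_0=\begin{pmatrix}x&x&-\sigma\\0&0&x\\0&0&x\end{pmatrix}, \]
and contain no other non-zero entry. Thus $I-WW^\top$ is block diagonal, and $y^\top(I-WW^\top)^{-1}y$ is the sum of a rational series depending only on $q$ and of $y_0^\top(I-W_0W_0^\top)^{-1}y_0$, where
\[ I-W_0W_0^\top=\begin{pmatrix}\gamma-\sigma^2&\sigma x&\sigma x\\\sigma x&1-x^2&-x^2\\\sigma x&-x^2&1-x^2\end{pmatrix},\qquad y_0=\begin{pmatrix}1-2x+\sigma\\1-x\\1-x\end{pmatrix}. \]
By symmetry in the last two coordinates, this is a $2\times2$ system, with determinant $(\gamma-\sigma^2)\gamma-2\sigma^2x^2=\gamma^2-\sigma^2$. Solving it, we find that $(\gamma^2-\sigma^2)\,y_0^\top(I-W_0W_0^\top)^{-1}y_0$ equals
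\begin{multline*}
\gamma(1-2x+\sigma)^2-4\sigma x(1-2x+\sigma)(1-x)+2(\gamma-\sigma^2)(1-x)^2\\
=\gamma^2-\sigma^2+2(1-2x)^2(\gamma+\sigma).
\end{multline*}
So this block contributes $1+\frac{2(1-2x)^2}{\gamma-\sigma}$, and Proposition \ref{prop:automaton} concludes.
\end{proof}

\section{Prescribing the growth series}\label{sec:prescribe}

\subsection{Solving for the signs}
Fix an integer $\kappa\ge7$, and let
\[ \rho=2^{-\kappa},\qquad q=16(\kappa+2),\qquad n_0=16q+146. \]
We use the submultiplicative norm $\|\sum h_nx^n\|=\sum|h_n|\rho^n$. A series $\sigma=\sum\sigma_nx^n\in x^{n_0}\Z[[x]]$ is \emph{admissible} if $0\le\sigma_n\le2^{(\kappa+2)n}$ for all $n$.

\begin{lemma}\label{lem:digits}
To each admissible $\sigma$, one can associate $\psi\colon\N^4\to\{\pm1\}$, uniformly computable from $\sigma$, such that $\sigma_\chi=\sigma$ whenever $\chi(p^\bi)=\psi(\bi)$ for all $\bi$.
\end{lemma}
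\begin{proof}
Let $n\ge n_0$ and $0\le j\le(\kappa+2)n$. Write $j=i_3+qi_4$ with $0\le i_3<q$. Then $i_4\le n/16$, so
\[ n-17-8i_3-8i_4\ge n/2-17-8q\ge56. \]
Every integer at least $56$ has the form $8i_1+9i_2$ with $i_1,i_2\in\N$. Taking $i_2$ minimal, we get $\bi(n,j)\in\N^4$ with $\len(\bi(n,j))=n$ and $i_3+qi_4=j$. Let $\psi(\bi(n,j))=1$ if $2^j$ appears in the binary expansion of $\sigma_n$, and let $\psi=-1$ everywhere else.
\end{proof}

Let $\mu=2/\rho\in\N$, and consider the rational series $\sigma^\circ=x^{n_0}/(1-\mu x)$.

\begin{lemma}\label{lem:solve}
There exists $\varepsilon>0$ such that, for each $\delta\in x^{n_0+1}\Z[[x]]$ with $\|\delta\|\le2\varepsilon$, the equation
\[ \frac w{\gamma-\sigma}=\frac w{\gamma-\sigma^\circ}+\delta \]
has an admissible solution $\sigma$, uniformly computable from $\delta$.
\end{lemma}
\begin{proof}
Let $\Delta=\gamma\cdot(1-\mu x)-x^{n_0}$, and define
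\[ \delta'=\frac\delta{x^{n_0}w},\qquad h=\frac{-\Delta^2\delta'}{1+\gamma\Delta\delta'},\qquad\sigma=\frac{x^{n_0}}{1-\mu x+h}. \]
Then $\delta',h\in x\Z[[x]]$ and $\Delta+\gamma h=\Delta/(1+\gamma\Delta\delta')$. Hence
\[ \frac1{\gamma-\sigma}-\frac1{\gamma-\sigma^\circ}=\frac{-x^{n_0}h}{\Delta(\Delta+\gamma h)}=x^{n_0}\delta', \]
so $\sigma$ is a solution. Since $\|1/w\|<\infty$, we have $\|h\|\le1$ if $\varepsilon$ is small enough.

Write $1/(1-\mu x+h)=\sum c_nx^n$, so that $c_0=1$ and $c_n=\mu c_{n-1}-\sum_{j=1}^nh_jc_{n-j}$. We claim that $c_{n-1}/\rho\le c_n\le3c_{n-1}/\rho$ for all $n\ge1$. If this holds for smaller indices, then $0<c_{n-j}\le\rho^{j-1}c_{n-1}$ for $1\le j\le n$, so
\[ |c_n-\mu c_{n-1}|\le\|h\|\,c_{n-1}/\rho\le c_{n-1}/\rho, \]
which proves the claim. Thus $0<c_n\le(4/\rho)^n$, and $\sigma$ is admissible.
\end{proof}

\subsection{The fixed point}
We can now realise a whole neighbourhood of a rational series.

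\begin{thm}\label{thm:open}
For each $\kappa\ge7$, there is a rational series $\Psi\in1+x\Z[[x]]$ with the following property. For every $\eta\in x^{n_0+1}\Z[[x]]$ with $\|\eta\|\le\varepsilon$, there exist a torsion-free group $H$ and a finite generating set $S$ such that
\[ 1/f_{H,S}=\Psi+2\eta. \]
If $\eta$ is computable, then $H$ can be chosen finitely presented, with decidable Word Problem.
\end{thm}
\begin{proof}
The series $1/f_F$ is a polynomial divided by $1+x$, so it has finite norm. As $84\rho<1$, we can choose $n_1>n_0$ such that
\[ \|1/f_F\|\cdot\sum_{n\ge n_1}(84\rho)^n\le\varepsilon. \]
We take $\ell=2n_1$ in the definition of $X$. By Proposition \ref{prop:K}(c,d) and Lemma \ref{lem:bound}, for every Collatz map $\theta$ and every colouring $\chi$, we have
\[ 1/f_{K(\theta,\chi)^+}=\pi+2\nu_\theta. \]
Here $\pi$ is a fixed polynomial of degree less than $n_1$, while $\nu_\theta\in x^{n_1}\Z[[x]]$ is independent of $\chi$, uniformly computable from $\theta$, and satisfies $\|\nu_\theta/f_F\|\le\varepsilon$. We define
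\[ \Psi=\frac\pi{f_F}+Q+\frac{2w}{\gamma-\sigma^\circ}. \]

Fix $\eta$. For each Collatz map $\theta$, apply Lemma \ref{lem:solve} to $\delta=\eta-\nu_\theta/f_F$, and then Lemma \ref{lem:digits} to the solution. This gives a function $\psi_\theta\colon\N^4\to\{\pm1\}$. Suppose that we find $\theta$, and a colouring $\chi$ for $\theta$, such that
\begin{equation}\label{eq:fixed}
\chi(p^\bi)=\psi_\theta(\bi)\qquad\text{for all }\bi\in\N^4.
\end{equation}
Then Proposition \ref{prop:formula} shows that $H=H(\theta,\chi)$ satisfies
\[ \frac1{f_{H,S}}=\frac{\pi+2\nu_\theta}{f_F}+Q+\frac{2w}{\gamma-\sigma^\circ}+2\eta-\frac{2\nu_\theta}{f_F}=\Psi+2\eta. \]
For arbitrary $\eta$, we take $\theta$ to be the identity ($m=1$ and $\lambda_0=1$). Every map $\Cc\to\{\pm1\}$ is then a colouring, so \eqref{eq:fixed} can be satisfied. The case $\eta=0$ shows that $\Psi\in1+x\Z[[x]]$.

Now suppose that $\eta$ is computable, and consider the following algorithm.
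\begin{quote}
\textbf{Input:} $e\in\N$ and $\bi\in\N^4$.
\begin{enumerate}[label=\arabic*:,nosep]
\item Compute the Collatz map $\theta_e$. \hfill(Lemma \ref{lem:machine})
\item Get a program for the coefficients of $\nu_{\theta_e}$. \hfill(Proposition \ref{prop:K})
\item Return $\psi_{\theta_e}(\bi)$. \hfill(Lemmas \ref{lem:solve} and \ref{lem:digits})
\end{enumerate}
\end{quote}
This algorithm never runs the program $e$, and it halts on every input. By Kleene's recursion theorem \cite[\S11.2]{Rogers}, there exists $e$ such that $\varphi_e(\bi)=\psi_{\theta_e}(\bi)$ for all $\bi$. In particular $\varphi_e$ is total. By Lemma \ref{lem:machine}, the map $\theta_e$ is convergent and has a colouring $\chi$ satisfying \eqref{eq:fixed}. The group $H(\theta_e,\chi)$ is finitely presented and its growth series is computable, so its Word Problem is decidable by Thurston's theorem.
\end{proof}

\subsection{Proofs of the main theorems}

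\begin{proof}[Proof of Theorem \ref{thm:B}]
Choose $\kappa\ge7$ with $(4d+4)\rho<1$. The case $A=1$ follows from the case $A=\Z$, so we assume that $A$ is generated by non-trivial elements $g_1,\dots,g_d$. Endow $A'=A*\Z$ with the $d+1$ generators from Lemma \ref{lem:hide}, for $X_0=\emptyset$ and a large parameter $\ell'$. Consider
\[ \eta=\frac1{f_{F_{d+1}}}-\frac1{f_{A'}}. \]
Its $n$-th coefficient vanishes for $n<\ell'/2$, and has absolute value at most $2(4d+4)^n$ by Lemma \ref{lem:bound}. For $\ell'$ large, Theorem \ref{thm:open} therefore gives a torsion-free group $H'$ with $1/f_{H'}=\Psi+2\eta$. The group $G=A'*A'*H'$ satisfies
\[ \frac1{f_G}=\frac2{f_{A'}}+\Psi+2\eta-2=\frac2{f_{F_{d+1}}}+\Psi-2, \]
which is rational and depends only on $d$. We take $H=F_2*H'$. If $A$ has decidable Word Problem, then $\eta$ is computable, so $H'$ can be chosen finitely presented.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
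We take $R=R_2$. Part (b) follows from Theorem \ref{thm:B}, as every countable group embeds in a $2$-generated group \cite[Theorem IV.3.1]{LS}. In (a), the ``if'' direction is Thurston's theorem, since decidability of the Word Problem passes to finitely generated subgroups.

Conversely, Clapham proved that every finitely generated group with decidable Word Problem embeds in a finitely presented group $A_0$ with decidable Word Problem \cite{Clapham}. The construction of \cite[Theorem IV.3.1]{LS} embeds $A_0$ in a $2$-generated group $A$, which is an HNN extension of $A_0*F_2$ along two finitely generated subgroups projecting injectively to $F_2$. Membership in these subgroups, and the isomorphism between them, are computed using the projection. Hence $A$ is finitely presented with decidable Word Problem, and Theorem \ref{thm:B} provides a finitely presented group $A*A*H$ with growth series $R$.
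\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Growth series have positive radius of convergence, and are computable when the Word Problem is decidable. Rational series in $\Z[[x]]$ have both properties. This gives one direction of each equivalence.

Conversely, let $g=\sum g_nx^n$ have positive radius of convergence. We may assume $g_0=0$. Take $\kappa=7$, and use Fatou's lemma to write $\Psi=P_1/P_2$ with $P_1,P_2\in1+x\Z[x]$. For an integer $L>\max(n_0,2\deg P_2)$, let
\[ \xi=(1-x)\,g(x^L),\qquad\eta=\frac{-P_1^2\,\xi}{1+2P_1P_2\,\xi}\in x^{n_0+1}\Z[[x]]. \]
We have $\|\xi\|\to0$ as $L\to\infty$, so we can fix $L$ such that $\|\eta\|\le\varepsilon$. Theorem \ref{thm:open} gives a torsion-free group $G$ and a generating set $S_0$ with
\[ \Gamma_{G,S_0}=\frac1{(1-x)(\Psi+2\eta)}=\frac{P_2}{(1-x)P_1}+2P_2^2\,g(x^L). \]
If $g$ is computable, then so is $\eta$, and we may take $G$ finitely presented with decidable Word Problem.

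Let $S$ be the set of non-trivial elements of $S_0$-length at most $L$, and write $\frac{P_2}{(1-x)P_1}=\sum c_nx^n$. As $P_2(0)=1$ and $\deg P_2^2<L$, we get
\[ \beta_{G,S}(n)=\beta_{G,S_0}(Ln)=c_{Ln}+2g_n. \]
The series $\sum c_{Ln}x^n$ is rational, being a section of a rational series.
\end{proof}

\section{Miscellaneous}

\subsection{Complexity}
Thurston's argument gives one algorithm which solves the Word Problem in all finitely presented groups with growth series $R$. Nothing can be said about its running time.

\begin{cor}
No computable function bounds the time complexity of the Word Problem, or the Dehn function, of all finitely presented groups with growth series $R$, even up to multiplicative constants in the argument and the value.
\end{cor}
\begin{proof}
For every recursive symmetric set $I\subset\Z\setminus\{0\}$, the group $G_I$ of \cite{Bodart} has decidable Word Problem, and the question ``is $n\in I$?'' reduces to an instance of length $O(|n|)$. Embed $G_I$ using Theorem \ref{thm:A}(a), and recall that recursive sets can be arbitrarily hard. A computable bound on Dehn functions would give a computable bound on time complexity.
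\end{proof}

\subsection{Examples of series}
Apply Theorem \ref{thm:C} to the solution $g\in x\Z[[x]]$ of $g=x+g^d$ (for $d\ge2$), to $\sum\binom{2n}n^2x^n$, and to $\sum x^{n^2}$. We obtain finitely presented groups whose growth series is, respectively, algebraic of degree exactly $d$, D-finite but not algebraic, and D-algebraic but not D-finite.

\subsection{Other generating sets}
Our generating sets are made for the purpose, and the method gives no control on the others. This leaves the following question.

\begin{ques}
Does every countable group embed in a finitely generated group whose growth series is rational for \emph{all} finite generating sets?
\end{ques}

\appendix
\section{Convergent Collatz maps}\label{app}

We prove Lemma \ref{lem:machine}. A \emph{counter machine} has finitely many states, and finitely many registers with values in $\N$. Each state carries one instruction, of one of two forms:
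\begin{itemize}[leftmargin=8mm]
\item increment a given register and go to a given state;
\item if a given register is zero, go to one given state, and otherwise decrement it and go to another.
\end{itemize}
There is no halting state. The point is to control the machine from \emph{every} configuration, including those which occur in no intended computation.

\subsection{Loop programs}
Every primitive recursive function is computed by a \emph{loop program} \cite{MR}. Such a program is built from the assignments $Y:=0$, $Y:=Y+1$ and $Y:=Y'$, using concatenation and the construct ``repeat $\Pi$ a number of times equal to the current value of $Y$''.

These are translated to counter machines as usual. To copy $Y'$ to $Y$, empty $Y$ and an auxiliary register, count down $Y'$ while incrementing both, and then count down the auxiliary register while incrementing $Y'$. To repeat $\Pi$, copy $Y$ to a register reserved for this loop, and count it down. Every loop obtained in this way has the form
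\[ \text{while }Y>0\text{: decrement $Y$, then run a body which does not modify $Y$.} \]
By induction on the structure of the program, the machine reaches the end of the program from any of its states and with any register contents.

\subsection{The machine}
Define $\mathsf T(e,\bi,\tau)=0$ if the program $e$ has not halted on input $\bi$ after $\tau$ steps. Otherwise let $\mathsf T(e,\bi,\tau)$ be $1$ or $2$, according to whether the output is $+1$ or $-1$. This function is primitive recursive, and we fix one loop program for it.

Given $e$, we build a machine whose first five registers hold $\bi$ and $\tau$. It works in rounds, each starting in state $0$.
\begin{enumerate}[label=(\arabic*)]
\item Empty all other registers, and load $e$ into one of them by $e$ increments.
\item Compute $\mathsf T(e,\bi,\tau)$, working on copies of $\bi$ and $\tau$.
\item If the result is $0$, increment $\tau$ and start a new round. If it is $1$ or $2$, enter the final loop $\Omega_+$ or $\Omega_-$ respectively.
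\end{enumerate}
The two final loops have disjoint sets of states. Each empties all the registers in turn, and starts over forever. The number of registers does not depend on $e$. We denote it by $k-1$.

Number the states $0,\dots,\omega-1$. We also allow states $j\ge\omega$, from which the machine simply moves to $j-1$. The configuration with state $j$ and register contents $c_1,\dots,c_{k-1}$ is encoded by $p_1^{c_1}\cdots p_{k-1}^{c_{k-1}}p_k^j$. This identifies the set of configurations with $\Cc$. We write $n^+$ for the configuration following $n$.

Let $m=p_1\cdots p_{k-1}p_k^\omega$. The ratio $n^+/n$ depends only on $\gcd(n,m)$, hence only on the residue of $n$ modulo $m$. For $0\le j<m$, we set $\lambda_j=d^+/d$, where $d=\gcd(j,m)\in\Cc$. Then $\lambda_jj$ and $\lambda_jm$ are integers. This defines a Collatz map $\theta_e$, computable from $e$, with $\theta_e(n)=n^+$ for all $n\in\Cc$.

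Suppose that $\varphi_e$ is total, and start from any configuration. After finitely many steps, the machine is in a final loop or at the start of a round. In the latter case, all further rounds are carried out correctly, with $\bi$ fixed and $\tau$ increasing. Since $\varphi_e(\bi)$ is defined, the machine eventually enters a final loop. It then visits the configuration formed by the first state of that loop and empty registers. So a set of two configurations meets every forward orbit, and $\theta_e$ is convergent.

Finally, let $\chi(n)=\pm1$ if the orbit of $n$ enters $\Omega_\pm$. This is a colouring for $\theta_e$. The configuration $p^\bi$ is the start of a round with input $\bi$, so $\chi(p^\bi)=\varphi_e(\bi)$. \hfill$\square$

\end{document}
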